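\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}{Remark}}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Non-injective local diffeomorphisms of degree 15]{A short construction of non-injective polynomial local diffeomorphisms of degree 15 on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Fernandes's theorem that the real Jacobian conjecture fails for a map of degree $15$. The coordinates of our map have degrees $9$ and $15$, the product rule shows that its Jacobian is a sum of two squares, and the points $(1,1)$ and $(1,2)$ have the same image. We also recover Fernandes's whole class of maps, including his example of degrees $10$ and $15$.
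\end{abstract}

\maketitle

\section{Introduction}

According to the \emph{real Jacobian conjecture}, a polynomial map $F=(p,q):\R^2\to\R^2$ whose Jacobian determinant never vanishes should be injective. Pinchuk \cite{pinchuk} disproved it with maps in which $\deg p=10$ and $\deg q\geq 25$, see \cite{campbell}. Fernandes \cite{fernandes} kept Pinchuk's $p$ and found a larger class of second coordinates, one of which has degree $15$. Braun and Fernandes \cite{BF} then reached the degrees $(9,15)$, and $15$ remains the lowest total degree we know of. The least possible degree of a single coordinate is $7$ \cite{BFGO}. The example attaining it has $\deg q=29$ (see \cite{kowalczyk}), and its Jacobian comes from a long computation \cite[Lemma 6.4]{BFGO}.

The proof in \cite{fernandes} writes $q$ in terms of four unknown functions and matches its Jacobian with a sum of three squares, one of them found with Gr\"obner bases. It then solves the resulting differential system, checks that the solution is polynomial, and chooses parameters that lower the degree. Non-injectivity is deduced from the theorem that injective polynomial self-maps of $\R^n$ are onto \cite{BBR}.

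Here we reach degree $15$ with none of these steps. We embed the plane in a hyperboloid so that it avoids the two ramification points of a quadratic double cover. Proposition \ref{triple} and Theorem \ref{main} make up the entire proof, and they give the better pair of degrees $(9,15)$. Afterwards we use the same proposition to obtain the exact statements of \cite{fernandes} for Pinchuk's $p$. That second part keeps Fernandes's form of $q$ and only shortens the verification. No outside result is used in either part.

\section{Construction of the Examples}

We write $J(v,w)=v_xw_y-v_yw_x$. This bracket is antisymmetric and obeys the product and chain rules in each entry. Throughout, $t=xy-1$.

\begin{proposition}\label{triple}
Let $f,h,u\in\R[x,y]$ be non-zero and satisfy $fu=a(h)$, where $a$ is a polynomial in one variable. If one of the first two identities
$$
J(h,f)=f,\qquad J(u,h)=u,\qquad J(u,f)=a'(h)
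$$
holds, then all three hold.
\end{proposition}
\begin{proof}
Applying $J(\cdot,h)$ and $J(\cdot,f)$ to $fu=a(h)$ gives
$$
fJ(u,h)=uJ(h,f),\qquad fJ(u,f)=a'(h)J(h,f),
$$
and we may cancel $f$ and $u$ in $\R[x,y]$.
\end{proof}

For our example we take
$$
f=y(t-1),\qquad h=t-f^2,\qquad u=x-2tf+f^3.
$$

\begin{theorem}\label{main}
The map
$$
F=(p,q)=\big(u-f,\ h(u+f)\big)
$$
is a non-injective polynomial local diffeomorphism of $\R^2$, with $\deg p=9$ and $\deg q=15$.
\end{theorem}
\begin{proof}
Since $xf=t^2-1$, we have
$$
fu=t^2-1-2tf^2+f^4=h^2-1.
$$
Also $J(h,f)=J(t,f)=y(2xy-2)-xy^2=f$. Proposition \ref{triple} now gives $J(p,h)=u+f$ and $J(p,u+f)=2J(u,f)=4h$, so by the product rule
$$
J(p,q)=(u+f)^2+4h^2.
$$
At a zero of this sum we would have $h=0$ and $u=-f$. Then $fu=h^2-1$ gives $f^2=1$, hence $t=h+f^2=1$ and $f=y(t-1)=0$, a contradiction. Thus $J(p,q)>0$ on $\R^2$.

The triple $(f,h,u)$ equals $(-1,-1,0)$ at the point $(1,1)$ and $(0,1,1)$ at the point $(1,2)$. Therefore $F(1,1)=F(1,2)=(1,1)$.

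Finally, $f$, $h$ and $u$ have degrees $3$, $6$ and $9$, so $p$ and $q$ have degrees $9$ and $15$.
\end{proof}

\begin{remark}\label{geometry}
The formulas come from the following picture, which the proof does not need. On the hyperboloid $X=\{(f,h,u)\in\R^3: fu=h^2-1\}$ we have
$$
(u+f+2ih)^2=p^2-4+4iq.
$$
So $(p,q):X\to\R^2$ is a double cover, ramified only at the two points $\pm(1,0,-1)$. The map $(x,y)\mapsto(f,t,x)$ identifies the plane with $X$ minus the line $\{(s,1,0):s\in\R\}$. The automorphism $(f,t,x)\mapsto(f,\,t-f^2,\,x-2tf+f^3)$ of $X$ bends this omitted line into the curve $(s,\,1-s^2,\,s^3-2s)$, which passes through both ramification points.
\end{remark}

We turn to the maps whose first coordinate is Pinchuk's polynomial. For the rest of the note the letters $u,h,f,p$ stand for
$$
u=xt^2,\qquad h=u+t=t(xt+1),\qquad f=(xt+1)^2(t^2+y),\qquad p=f+h.
$$
Put $a=h^3+h^2$, and let primes denote derivatives in $h$. From $x(t^2+y)=h+1$ we get $fu=a$, and $J(u,h)=J(xt^2,t)=t^2J(x,t)=u$. Hence Proposition \ref{triple} yields
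\begin{equation}\label{rules}
J(p,h)=-f,\qquad J(p,f)=f,\qquad J(p,u)=-u-a'.
\end{equation}

\begin{theorem}\label{class}
Let $L,N,R,B,S,T$ be functions of $h$, the last three differentiable, such that
\begin{align*}
B&=2(a'-L-N), & -2aR&=(aB)'+L^2+N^2,\\
S'&=-R^2-1, & T'&=S-2NR.
\end{align*}
Then, wherever they are defined, $q=-u^2+Bu+Sf+T$ satisfies
\begin{equation}\label{squares}
J(p,q)=(u+L)^2+(u+N+Rf)^2+f^2.
\end{equation}
If $L$ and $N$ are any polynomials congruent to $-h$ modulo $h^2+h$, then the four equations define polynomials $B,R,S,T$, up to constants of integration, and $(p,q)$ is a non-injective polynomial local diffeomorphism of $\R^2$.
\end{theorem}
\begin{proof}
By \eqref{rules} and $fu=a$,
\begin{align*}
J(p,-u^2+Bu)&=2u^2+(2a'-B)u-(aB)'=(u+L)^2+(u+N)^2+2Rfu,\\
J(p,Sf+T)&=(S-T')f-S'f^2=2NRf+R^2f^2+f^2.
\end{align*}
The sum of these two lines is \eqref{squares}.

Now let $L\equiv N\equiv-h$ modulo $h^2+h$, and note that also $a'=3(h^2+h)-h\equiv-h$. The equation for $R$ reads
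\begin{equation}\label{R}
-2aR=aB'+(a'-L)^2+(a'-N)^2.
\end{equation}
Both squares are divisible by $(h^2+h)^2=(h+1)a$. So $R$ is a polynomial, and then so are $S$, $T$ and $q$.

Suppose that \eqref{squares} vanishes at some point. There $f=0$, so $a=0$ and $h^2+h=0$, whence $0=u+L=u-h=-t$. But $t=0$ gives $xy=1$ and $f=y\neq0$, a contradiction.

At the points $(1,0)$ and $(-1,-2)$ we have $xt+1=0$, so $f=h=0$ and $u=-t=\pm1$. Since $B(0)=0$, both points are sent to $(0,T(0)-1)$.
\end{proof}

\begin{corollary}\label{ten}
Pinchuk's polynomial $p=f+h$ and
$$
q=-u^2-2h^2u-5hf+4h^3+\tfrac32h^2
$$
have degrees $10$ and $15$, and they form a non-injective polynomial local diffeomorphism of $\R^2$.
\end{corollary}
\begin{proof}
Take $L=h^2$ and $N=a'$ in Theorem \ref{class}. Then $B=-2h^2$, and \eqref{R} gives $R=2h-2(h+1)=-2$. So we may take $S=-5h$ and $T=4h^3+\frac32h^2$. With $m=x^3y^2$, the leading forms of $u,h,f$ are $m,m,m^2$. Those of $p$ and $q$ are therefore $m^2$ and $-3m^3$.
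\end{proof}

\begin{remark}
The case $L=c(h^2+h)-h$, $c\in\R$, of Theorem \ref{class}, with $S(0)=T(0)=0$, is \cite[Theorem 2.5]{fernandes}. The functions called $M_{-2},M_{-1},M_0,M_1,N_0,N_1$ there are $-a^2,aB,T,S,N,R$ here. Corollary \ref{ten} is \cite[Corollary 2.6]{fernandes}.
\end{remark}

\section{Acknowledgments}

The use of a pair with $J(h,f)=f$, and of a Jacobian that is a sum of squares without common zeros, is due to Pinchuk \cite{pinchuk}. The relation $fu=h^3+h^2$ for his polynomials appears in \cite[Lemma 3.1]{gwozdziewicz} and in \cite{fernandes}. The points $(1,0)$ and $(-1,-2)$ were already known to have the same image under Pinchuk's maps. The polynomial $y(xy-2)$ is Broughton's example \cite{broughton} up to linear changes, and the automorphism in Remark \ref{geometry} is one of the standard triangular automorphisms of the surfaces $fu=a(h)$, see \cite{ML}. The degrees $(9,15)$ were first attained in \cite{BF}. We rely on the account of that paper in \cite{BFGO}, and we do not claim that the map of Theorem \ref{main} is inequivalent to the one found there. Our contribution is the construction by a double cover and the short proof it gives.

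\end{document}
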